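\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\gC}{\mathfrak C}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Eigenvalues near the Landau-Dirac levels]{A short proof of the eigenvalue asymptotics for the perturbed Landau-Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Bruneau and Miranda on the planar Dirac operator with constant magnetic field. For compactly supported matrix perturbations which need not have a sign, the theorem says on which side of a Landau-Dirac level the eigenvalues accumulate, and counts them with three-term precision. Our proof uses one Schur complement and an explicit formula for the unperturbed eigenfunctions. The capacity estimates, which the original proof takes from earlier work, are derived here from two textbook facts of potential theory. The companion theorem on encircled negative parts follows from the same argument.
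\end{abstract}

\maketitle

\section{The Landau-Dirac operator and its perturbations}

Fix a field strength $b>0$ and a mass $m\geq0$. We identify $x\in\R^2$ with $z=x_1+ix_2$ and write $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. The \emph{Landau-Dirac operator} is the self-adjoint operator in $L^2(\R^2)^2$ given on the core $C_0^\infty(\R^2)^2$ by
\begin{equation}\label{defD}
D_0=\begin{pmatrix} m&a^*\\ a&-m\end{pmatrix},\qquad
a=-i\Big(2\overline\partial+\frac{bz}2\Big),\quad a^*=-i\Big(2\partial-\frac{b\overline z}2\Big).
\end{equation}
Its spectrum is the set of \emph{Landau-Dirac levels}
\[
\mu_q=\sqrt{2bq+m^2}\quad(q=0,1,\dots),\qquad \mu_q=-\sqrt{2b|q|+m^2}\quad(q=-1,-2,\dots),
\]
each of infinite multiplicity \cite[Theorem 7.2]{Th92}. We add to $D_0$ a bounded, compactly supported Hermitian matrix function
\[
\cV=\begin{pmatrix}V_1&\overline W\\ W&V_2\end{pmatrix}.
\]
This does not change the essential spectrum, but it creates eigenvalues in the gaps. Fix $\alpha_-\in(\mu_{q-1},\mu_q)$ and $\alpha_+\in(\mu_q,\mu_{q+1})$. For small $\lambda>0$, let $\cN^q_+(\lambda)$ and $\cN^q_-(\lambda)$ be the numbers of eigenvalues of $D_0+\cV$, with multiplicity, in $(\mu_q+\lambda,\alpha_+)$ and in $(\alpha_-,\mu_q-\lambda)$. Another choice of $\alpha_\pm$ changes them by $O(1)$.

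For scalar potentials of fixed sign, the leading term of such counting functions was found in \cite{RaWa02,MeRo03} for the Schr\"odinger operator, and in \cite{MeRo03} for $D_0$. Filonov and Pushnitski \cite{FiPu06} brought in the logarithmic capacity of the support, and Pushnitski and Rozenblum \cite{PuRo11} studied scalar potentials of variable sign. Bruneau and Miranda \cite{BrMi24} then obtained three terms for $D_0+\cV$, and discovered that the entry $V_1$ dominates the other entries. The recent paper \cite{BeBrMi26} builds on their work to treat shell interactions and obstacles. We know of no proof of their theorem other than the original one.

That proof reaches Toeplitz operators through the index of a pair of spectral projections, whose theory it first extends to non-semibounded operators. It computes these Toeplitz operators with the Foldy-Wouthuysen transformation. It then appeals to the proofs of two lemmas of \cite{FiPu06}, to a bound on orthogonal polynomials which \cite{FiPu06} extracts from the proof of \cite[Theorem 4.2.1]{StTo92}, and to an inversion argument from \cite{BrRa20}.

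In this article, we also pass through Toeplitz operators, but we use neither the index nor the Foldy-Wouthuysen transformation, and we quote none of these results. The reduction comes from a single Schur complement (Proposition \ref{reduction}). All the eigenspaces of $D_0$ are described by one formula (Lemma \ref{spinors}). The bound on orthogonal polynomials follows from Jensen's inequality and Fatou's lemma (Lemma \ref{ST}). Apart from basic spectral theory and complex analysis, we assume only the usual description of the Landau eigenspaces and the facts (P1), (P2) below.

Several ideas are borrowed. Counting eigenvalues with a monotone Schur complement is classical, and underlies min-max principles in spectral gaps such as that of \cite{DoEsSe00}. Toeplitz operators involving the square of the potential appear in \cite{RoSo08}. Lower order terms are absorbed by a compact embedding as in \cite{FiPu06,BrMi24}, and the encirclement argument comes from \cite{PuRo11}. Our test spaces are essentially those of \cite{FiPu06}, which go back to Parfenov \cite{Pa99}. Weak limits of zero counting measures are a standard tool for orthogonal polynomials \cite{StTo92}.

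\section{Results}

\subsection{Logarithmic capacity}
For a bounded set $E\subset\C$, the capacity is defined by
\[
\ln\capa(E)=\sup_\omega\iint\ln|z-y|\,d\omega(z)\,d\omega(y),
\]
where $\omega$ runs over the probability measures on compact subsets of $E$. We use two classical properties of a compact set $E$ (see \cite[Section 5.5 and Theorem 3.3.4]{Ra95}).
\begin{itemize}
\item[(P1)] (Fekete, Szeg\H o) If $\rho>\capa(E)$, there is a monic polynomial $p$ of some degree $d\geq1$ with $|p|<\rho^d$ on $E$.
\item[(P2)] (Frostman) If $\capa(E)>0$, there is a probability measure $\omega$ on $E$ with $\int\ln|z-y|\,d\omega(z)\geq\ln\capa(E)$ for every $y\in\C$.
\end{itemize}
We put
\[
\gC(E):=1+\ln\Big(\frac b2\capa(E)^2\Big)\in[-\infty,\infty).
\]
For a bounded, compactly supported function $v\geq0$ we write $\|u\|_v^2:=\int|u|^2v\,dx$. We denote by $K_-(v)$ the set of points $z$ for which there is $\beta\geq1$ such that
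\begin{equation}\label{defK}
\int_{|x-z|\leq r}v(x)\,dx\geq r^\beta\qquad\text{for all small }r>0.
\end{equation}

\subsection{Weights}
Let $\Omega$ be a bounded open set. Following \cite{BrMi24}, a measurable function $w\geq0$ is called a \emph{weight} in $\Omega$ if the space $H^1(\Omega;w)$, with squared norm $\int_\Omega(|u|^2+|\nabla u|^2)w\,dx$, is a Hilbert space compactly embedded in $L^2(\Omega;w\,dx)$. The basic example is $w=1$ in a Lipschitz domain.

\subsection{Main results}
We write $\chi_E$ for the characteristic function of $E$, and we set $\ln_2(\lambda)=\ln|\ln\lambda|$, $\ln_3(\lambda)=\ln\ln_2(\lambda)$. Supports and inequalities between functions are understood up to null sets. The first statement is \cite[Theorem 2.1]{BrMi24}, except that $\cK$ need not have a Lipschitz boundary.

\begin{theorem}\label{main}
Let $\cV$ be supported in a compact set $\cK$. Let $w$ be a weight in a bounded open set $\Omega$, put $v=\chi_\Omega w$, and assume that for some $C_2,C_3\geq0$
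\begin{equation}\label{hyp1}
V_1\geq v,\qquad V_2\geq-C_2v,\qquad |W|\leq C_3v.
\end{equation}
Then for each $q\in\Z$ we have $\cN^q_-(\lambda)=O(1)$ as $\lambda\searrow0$, and
\[
\cN^q_+(\lambda)=\frac{|\ln\lambda|}{\ln_2(\lambda)}+\frac{|\ln\lambda|\ln_3(\lambda)}{\ln_2(\lambda)^2}+\frac{|\ln\lambda|}{\ln_2(\lambda)^2}\,\cR(\lambda),
\]
where
\begin{equation}\label{asym}
\gC(K_-(v))\leq\liminf_{\lambda\searrow0}\cR(\lambda)\leq\limsup_{\lambda\searrow0}\cR(\lambda)\leq\gC(\cK).
\end{equation}
For $q=0$ the condition on $V_2$ can be dropped, and $\cK$ need only contain the supports of $V_1$ and $W$. If it is $-\cV$ that satisfies the assumptions, the same holds with $\cN^q_+$ and $\cN^q_-$ exchanged.
\end{theorem}

The second statement is \cite[Theorem 2.5]{BrMi24}, with the weaker condition on $V_2$ mentioned there after the theorem. A compact set is \emph{encircled} by an open set $\Omega$ if it lies in the interior of a Jordan curve contained in $\Omega$.

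\begin{theorem}\label{second}
Let $\cV$ be supported in a compact set $\cK$. Let $\Omega_1,\Omega_2$ be bounded open sets, and let $K\subset\cK$ be a compact set, disjoint from $\Omega:=\Omega_1\cup\Omega_2$ and encircled by it. Let $w$ be a positive continuous function on $\Omega$ which is a weight in $\Omega_1$ and in $\Omega$. Put $v=\chi_\Omega w$ and $v_i=\chi_{\Omega_i}w$, and assume that for some $C_1,C_2,C_3\geq0$
\begin{equation}\label{hyp2}
V_1\geq v_1-C_1\chi_K,\quad V_2\geq v_2-C_2v_1-C_1\chi_K,\quad |W|\leq C_3v_1+C_1\chi_K.
\end{equation}
Then all the conclusions of Theorem \ref{main} hold for $q\neq0$. They hold for $q=0$ if $\Omega_2=\emptyset$.
\end{theorem}

\begin{remark}
At the level $q=0$, \cite[Theorem 2.5]{BrMi24} must likewise be read with $\Omega_1$ in place of $\Omega$ (compare Proposition 3.5 there). Indeed, let $K$ be a closed disc, $\Omega_2$ an annulus around it and $\Omega_1=\emptyset$, and take $V_1=-\chi_K$, $V_2=\chi_{\Omega_2}$, $W=0$. Then \eqref{hyp2} holds with $w=1$, but $\cN^0_-$ is unbounded by Theorem \ref{main}.
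\end{remark}

\section{Proof of the main results}

The dilation $x\mapsto\sqrt{b/2}\,x$ turns $D_0+\cV$ into a constant multiple of an operator of the same type with $b=2$. It preserves the assumptions and the numbers $\gC$, and the limits in \eqref{asym} do not change when $\lambda$ is multiplied by a constant. So \emph{we take $b=2$}. We fix $q$, put $n=|q|$, and denote by $P$ the orthogonal projection onto $\Ker(D_0-\mu_q)$. The letters $c,C$ stand for positive constants which may change from line to line. In both theorems $v$ is bounded, because $\cV$ is.

We say that a property holds for \emph{most} vectors if it holds on a linear subspace of finite codimension. Such subspaces are stable under finite intersections and under preimages by linear maps. If $S$ is a compact operator between Hilbert spaces and $\eta>0$, the spectral theorem for $S^*S$ gives
\begin{equation}\label{most}
\|Su\|\leq\eta\|u\|\qquad\text{for most }u.
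\end{equation}
For a compact self-adjoint operator $T$ and $\lambda>0$, let $n_\pm(\lambda,T)$ be the number of eigenvalues of $\pm T$ above $\lambda$. By the min-max principle, it is the largest dimension of a subspace whose non-zero vectors satisfy $\pm\langle Tu,u\rangle>\lambda\|u\|^2$.

\subsection{Reduction to Toeplitz operators}
For $\epsilon>0$, consider the compact operators
\[
T^\pm:=P(\cV\pm\epsilon\cV^2)P\qquad\text{in }\Ran P.
\]
The next proposition needs no sign condition on $\cV$. It is proved in Section \ref{appA}.

\begin{proposition}\label{reduction}
For every $\epsilon>0$, as $\lambda\searrow0$,
\begin{align*}
n_+(\lambda,T^-)+O(1)&\leq\cN_+^q(\lambda)\leq n_+(\lambda,T^+)+O(1),\\
n_-(\lambda,T^+)+O(1)&\leq\cN_-^q(\lambda)\leq n_-(\lambda,T^-)+O(1).
\end{align*}
\end{proposition}

To describe $\Ran P$, let $\cF$ be the Fock space of entire functions $f=\sum c_kz^k$ with $\|f\|_\cF^2:=\sum k!\,|c_k|^2<\infty$. By the Cauchy-Schwarz inequality,
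\begin{equation}\label{point}
|f(z)|^2\leq e^{|z|^2}\|f\|_\cF^2.
\end{equation}
With $f\in\cF$ we associate $u_{-1}:=0$ and
\begin{equation}\label{defu}
u_j:=(a^*)^j\big(e^{-|z|^2/2}f\big)=(-2i)^je^{-|z|^2/2}(\partial-\overline z)^jf,\qquad j\geq0.
\end{equation}
We recall the standard structure of the Landau eigenspaces (see e.g.\ \cite[Section 5]{FiPu06}): $aa^*=a^*a+4$, $au_j=4ju_{j-1}$, and $f\mapsto u_j$ is a non-zero multiple of a unitary map from $\cF$ onto $\Ker(a^*a-4j)$.

\begin{lemma}\label{spinors}
The map $f\mapsto\psi_f:=\big(u_n,\,(\mu_q-m)u_{n-1}\big)$ is a non-zero multiple of a unitary map from $\cF$ onto $\Ran P$.
\end{lemma}

\begin{proof}
The equation $D_0\psi=\mu_q\psi$ reads $a^*\psi_2=(\mu_q-m)\psi_1$, $a\psi_1=(\mu_q+m)\psi_2$. If $q\neq0$, then $\mu_q^2-m^2=4n\neq0$, and the system is equivalent to $a^*a\psi_1=4n\psi_1$, $\psi_2=a\psi_1/(\mu_q+m)$. If $q=0$, it is equivalent to $\psi_2=0$, $a\psi_1=0$, since $a^*$ is injective. In both cases the solutions are the $\psi_f$.
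\end{proof}

For $q=0$ the second component of $\psi_f$ vanishes, so $\cV P$ and $T^\pm$ do not depend on $V_2$. \emph{When studying $T^\pm$ for $q=0$, we therefore replace $V_2$ by $0$.} Then the condition on $V_2$ is automatic, and the support of $\cV$ is that of $(V_1,W)$. This accounts for the additional assertions about $q=0$.

\subsection{Eigenvalue distribution for the Toeplitz operators $T^\pm$}
For $\rho>0$ and integers $k\geq1$ put
\[
\lambda_k(\rho):=(e\rho^2/k)^k.
\]

\begin{proposition}\label{distribution}
Under the assumptions of Theorem \ref{main} or of Theorem \ref{second}, there are $\epsilon>0$ and an integer $l$ such that:
\begin{itemize}
\item[(i)] $n_-(\lambda,T^-)\leq l$ for all $\lambda>0$;
\item[(ii)] if $\rho>\capa(\cK)$, then $n_+(\lambda_k(\rho),T^+)\leq k$ for large $k$;
\item[(iii)] if $0<\rho<\capa(K_-(v))$, then $n_+(\lambda_k(\rho),T^-)\geq k-l$ for large $k$.
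\end{itemize}
\end{proposition}

We prepare the proof with two lemmas. The first is the only place where the structure of $\cV$ matters.

\begin{lemma}\label{coercive}
Under the same assumptions, there are $\epsilon,c>0$ such that
\[
\langle T^-\psi_f,\psi_f\rangle\geq c\|f\|_v^2\qquad\text{for most }f\in\cF.
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is bounded, it suffices to obtain the lower bound $c\|u_0\|_v^2$. We first claim that for every $N\geq1$ and $\eta>0$,
\begin{equation}\label{ladder}
\Sigma:=\|u_0\|_v+\dots+\|u_{N-1}\|_v\leq\eta\|u_N\|_v\qquad\text{for most }f.
\end{equation}
The functions $u_j$ are smooth on $\R^2$, so they belong to $H^1(\Omega;w)$. By \eqref{defD} and the relations $a^*u_j=u_{j+1}$, $au_j=4ju_{j-1}$, we have $|\nabla u_j|\leq C(|u_{j-1}|+|u_j|+|u_{j+1}|)$ on $\Omega$ for $j<N$. Applying \eqref{most} to the embedding of $H^1(\Omega;w)$ and summing over $j<N$, we get $\Sigma\leq\frac{\eta}{1+\eta}(\Sigma+\|u_N\|_v)$ for most $f$. This is \eqref{ladder}.

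Next, let $M$ be a bound for $|V_1|$, $|V_2|$ and $|W|$. For $\xi\in\C^2$,
\[
|\cV\xi|^2\leq2M\sum_{i=1,2}(|V_i|+|W|)|\xi_i|^2,\qquad 2|\xi_1\xi_2|\leq\epsilon|\xi_1|^2+\epsilon^{-1}|\xi_2|^2.
\]
Fix $\epsilon$ by $(2M+1)(1+C_3)\epsilon=\frac14$. Then, pointwise,
\begin{equation}\label{diag}
\langle(\cV-\epsilon\cV^2)\xi,\xi\rangle\geq\Big(V_1-\frac{|V_1|}2-\frac{|W|}{4(1+C_3)}\Big)|\xi_1|^2+\Big(V_2-\frac{|V_2|}2-C|W|\Big)|\xi_2|^2.
\end{equation}
Note that $t-\frac12|t|\geq\frac12t_1-\frac32t_2$ whenever $t\geq t_1-t_2$ with $t_1,t_2\geq0$.

\emph{The case of Theorem \ref{main}.} By \eqref{hyp1} and \eqref{diag},
\[
\langle T^-\psi_f,\psi_f\rangle\geq\tfrac14\|u_n\|_v^2-C\|u_{n-1}\|_v^2.
\]
For most $f$ this is at least $\frac18\|u_0\|_v^2$, by \eqref{ladder} if $n\geq1$ and trivially if $n=0$.

\emph{The case of Theorem \ref{second}.} Now \eqref{hyp2} and \eqref{diag} give
\[
\langle T^-\psi_f,\psi_f\rangle\geq\Big[\tfrac14\|u_n\|_{v_1}^2-C\|u_{n-1}\|_{v_1}^2+\tfrac12(\mu_q-m)^2\|u_{n-1}\|_{v_2}^2\Big]-C\|\psi_f\|_{L^2(K)}^2.
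\]
The bracket is at least $c\|u_0\|_v^2$ for most $f$. For $n=0$ this is clear, as $v_1=v$. For $n\geq1$ we have $\mu_q\neq m$ and $v_1+v_2\geq v$, so \eqref{ladder} for $\Omega_1$ bounds the bracket below by $c\|u_{n-1}\|_v^2$. If $n\geq2$, we then use \eqref{ladder} for $\Omega$ with $N=n-1$.

To absorb the last term, let $\Gamma\subset\Omega$ be a Jordan curve whose interior $G$ contains $K$. Since $w\geq c$ near $\Gamma$, the maximum principle and the mean value inequality give $\|f\|_{L^2(G)}\leq C\sup_\Gamma|f|\leq C\|u_0\|_v$. By \eqref{defu} and Montel's theorem, $f\mapsto\psi_f|_K$ is compact from the space of holomorphic functions in $L^2(G)$ to $L^2(K)^2$. So for any $\eta>0$, \eqref{most} yields $\|\psi_f\|_{L^2(K)}\leq\eta\|u_0\|_v$ for most $f$. We take $\eta$ small.
\end{proof}

The second lemma is a known statement on orthogonal polynomials. The location of the zeros is due to Fej\'er and the inequality to Stahl and Totik (see \cite[Section 1]{FiPu06}). We give a direct proof in Section \ref{appB}.

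\begin{lemma}\label{ST}
Let $v\geq0$ be bounded, not almost everywhere zero, and supported in $\Delta=\{|z|\leq R\}$. Let $p_k$ be the monic orthogonal polynomial of degree $k$ in $L^2(v\,dx)$. Then the zeros of $p_k$ lie in $\Delta$, and
\[
\liminf_{k\to\infty}\|p_k\|_v^{1/k}\geq\capa(K_-(v)).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{distribution}}
Take $\epsilon$ from Lemma \ref{coercive}, and let $\cF_0\subset\cF$ be a subspace of finite codimension $l$ on which that lemma holds. The min-max principle gives (i).

(ii) Let $\capa(\cK)<\rho_1<\rho$. By (P1), there is a monic polynomial $p$ of degree $d\geq1$ such that the bounded open set $U=\{|p|<\rho_1^d\}$ contains $\cK$. For $k=jd+s$ with $0\leq s<d$, put $g_k=z^sp^j$. Then $|g_k|\leq C\rho_1^k$ on $U$. Since $g_k$ is monic of degree $k$ and its zeros stay in a fixed finite set, $|g_k|=k^{k/2}e^{o(k)}$ uniformly on the circle $|z|=\sqrt k$.

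The functions $f\in\cF$ for which $f/g_k$ is entire form a subspace of codimension at most $k$. For such $f$ and large $k$, the maximum principle for $f/g_k$ in the disc $|z|\leq\sqrt k$ and \eqref{point} give
\[
\sup_U|f|^2\leq\rho_1^{2k}\,k^{-k}\,e^{k+o(k)}\|f\|_\cF^2=\lambda_k(\rho_1)e^{o(k)}\|f\|_\cF^2.
\]
By \eqref{defu} and Cauchy's estimates, $\langle T^+\psi_f,\psi_f\rangle\leq C\sup_\cK|\psi_f|^2\leq C\sup_U|f|^2$. For large $k$ this is at most $\lambda_k(\rho)\|\psi_f\|^2$, which proves (ii).

(iii) Let $\rho<\rho_1<\capa(K_-(v))$, and take $R$ and $p_j$ as in Lemma \ref{ST}. If $g$ is a polynomial of degree less than $s$, then $\|zg\|_\cF\leq\sqrt s\,\|g\|_\cF$. Multiplying the linear factors of $p_j$ one at a time, we get
\[
\|p_j\|_\cF\leq\prod_{s=1}^j(\sqrt s+R)\leq\sqrt{j!}\,e^{2R\sqrt j}.
\]
With Lemma \ref{ST}, this shows that $\|p_j\|_\cF^2\leq C\,j!\,\rho_1^{-2j}\|p_j\|_v^2$ for all $j$. Now expand a polynomial $f$ of degree at most $k$ in the orthogonal basis $p_0,\dots,p_k$. By the Cauchy-Schwarz inequality,
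\[
\|f\|_\cF^2\leq\|f\|_v^2\sum_{j=0}^k\frac{\|p_j\|_\cF^2}{\|p_j\|_v^2}\leq C\,k!\,\rho_1^{-2k}\|f\|_v^2,
\]
because the sequence $j!\,\rho_1^{-2j}$ eventually at least doubles at each step. Stirling's formula gives $\rho_1^{2k}/k!=\lambda_k(\rho_1)e^{o(k)}$. So for large $k$, Lemma \ref{coercive} yields $\langle T^-\psi_f,\psi_f\rangle>\lambda_k(\rho)\|\psi_f\|^2$ for every non-zero polynomial $f\in\cF_0$ of degree at most $k$. These polynomials span a space of dimension at least $k+1-l$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{main} and Theorem \ref{second}}
Propositions \ref{reduction} and \ref{distribution}(i) give $\cN^q_-(\lambda)=O(1)$. To prove \eqref{asym}, write $L=|\ln\lambda|$ and $\ell=\ln L$, fix $\tau\in\R$, and let $k$ be the integer part of
\[
\frac L\ell\Big(1+\frac{\ln\ell+\tau}\ell\Big).
\]
Then $\ln k=\ell-\ln\ell+o(1)$. With $\kappa=\ln(e\rho^2)$, it follows that
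\[
\ln\frac\lambda{\lambda_k(\rho)}=k(\ln k-\kappa)-L=\frac L\ell\big(\tau-\kappa+o(1)\big).
\]
If $\tau>\gC(\cK)$, choose $\rho>\capa(\cK)$ with $\kappa<\tau$. For small $\lambda$ we have $\lambda>\lambda_k(\rho)$, so $\cN^q_+(\lambda)\leq k+O(1)$ by Propositions \ref{reduction} and \ref{distribution}(ii). Hence $\limsup\cR\leq\tau$.

If $\tau<\gC(K_-(v))$, choose $0<\rho<\capa(K_-(v))$ with $\kappa>\tau$. For small $\lambda$ we have $\lambda<\lambda_k(\rho)$, so $\cN^q_+(\lambda)\geq k+O(1)$ by Propositions \ref{reduction} and \ref{distribution}(iii). Hence $\liminf\cR\geq\tau$, and \eqref{asym} is proved.

Finally, the operators $T^\pm$ built from $-\cV$ are the operators $-T^\mp$ built from $\cV$. If $-\cV$ satisfies the assumptions, the same argument therefore applies with the two lines of Proposition \ref{reduction} exchanged. \qed

\section{Appendix: Proofs of Proposition \ref{reduction} and Lemma \ref{ST}}

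\subsection{Proof of Proposition \ref{reduction}}\label{appA}
Put $H_0=D_0-\mu_q$, $H=H_0+\cV$ and $Q=I-P$, and let $\chi$ be the characteristic function of a disc containing the support of $\cV$. Since $\Dom D_0\subset H^1_{\rm loc}$, Rellich's theorem shows that $\chi$ is compact from $\Dom D_0$, with the graph norm, to $L^2(\R^2)^2$. Thus $\cV P$ is compact, and the self-adjoint operator $B:=QHQ$ in $\Ran Q$ is a relatively compact perturbation of the boundedly invertible operator $H_0|_{\Ran Q}$. By Weyl's theorem, $\Ker B$ has finite dimension, and we can fix $\delta>0$ such that $[-2\delta,2\delta]\setminus\{0\}$ meets neither the spectrum of $B$ nor that of $H_0$.

For $0<t\leq\delta$, consider the Schur complement
\[
F(t):=P\cV P-P\cV Q(B-t)^{-1}Q\cV P,
\]
a compact self-adjoint operator in $\Ran P$. For $\psi\in\Ran P$ and $g\in\Dom B$, the equation $H(\psi+g)=t(\psi+g)$ is equivalent to $g=-(B-t)^{-1}Q\cV\psi$ and $F(t)\psi=t\psi$. So $t$ has the same multiplicity as an eigenvalue of $H$ and of $F(t)$.

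Let $\nu_k(t)$ be the $k$-th largest positive eigenvalue of $F(t)$, or $0$ if there are fewer than $k$. Since $F'(t)=-P\cV Q(B-t)^{-2}Q\cV P\leq0$, the function $\nu_k(t)-t$ is continuous and strictly decreasing. For $0<\lambda<\delta$, it has a zero in $(\lambda,\delta]$, necessarily unique, exactly when $\nu_k(\lambda)>\lambda$ and $\nu_k(\delta)\leq\delta$. So $H$ has $n_+(\lambda,F(\lambda))-n_+(\delta,F(\delta))$ eigenvalues in $(\lambda,\delta]$, and
\begin{equation}\label{schur}
\cN^q_+(\lambda)=n_+(\lambda,F(\lambda))+O(1).
\end{equation}

It remains to compare $F(\lambda)$ with $T^\pm$. By the spectral theorem, there is $C_0>0$ such that $\|(B-t)^{-1}g\|\leq C_0\|(B-i)^{-1}g\|$ for all $t\in(0,\delta]$ and all $g\in\Ran Q$ orthogonal to $\Ker B$. The operator $(B-i)^{-1}Q\chi$ is compact, being the adjoint of $\chi(B+i)^{-1}Q$. As $\cV=\chi\cV$, \eqref{most} shows that most $\psi\in\Ran P$ satisfy
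\[
Q\cV\psi\perp\Ker B\qquad\text{and}\qquad C_0\|(B-i)^{-1}Q\cV\psi\|\leq\epsilon\|\cV\psi\|.
\]
On this subspace, which does not depend on $t$, we get $|\langle(F(t)-P\cV P)\psi,\psi\rangle|\leq\epsilon\|\cV\psi\|^2$, that is,
\[
\langle T^-\psi,\psi\rangle\leq\langle F(t)\psi,\psi\rangle\leq\langle T^+\psi,\psi\rangle.
\]
The min-max principle and \eqref{schur} now give the first line of the proposition. The same argument applied to $-H_0$ and $-\cV$ gives the second. \qed

\subsection{Proof of Lemma \ref{ST}}\label{appB}
The polynomial $p_k$ minimizes $\|\cdot\|_v$ among monic polynomials of degree $k$. If it had a zero $y\notin\Delta$, moving $y$ to the nearest point of $\Delta$ would strictly decrease $|z-y|$ for all $z\in\Delta$, and hence the norm. So all zeros lie in $\Delta$.

Let $\sigma_k$ be the probability measure giving mass $1/k$ to each zero of $p_k$, repeated according to multiplicity, and let $\theta=\liminf\|p_k\|_v^{1/k}$. Pass to a subsequence along which $\|p_k\|_v^{1/k}\to\theta$ and $\sigma_k$ converges weakly to a probability measure $\sigma$ on $\Delta$. We claim that
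\begin{equation}\label{pot}
\int\ln|z-y|\,d\sigma(y)\leq\ln\theta\qquad\text{for every }z\in K_-(v).
\end{equation}
This suffices. Indeed, let $E\subset K_-(v)$ be compact with positive capacity, and integrate \eqref{pot} against the measure $\omega$ of (P2). The kernel is bounded above, so Fubini's theorem gives $\capa(E)\leq\theta$. We then take the supremum over $E$.

To prove \eqref{pot}, fix $z\in K_-(v)\subset\Delta$ and $\beta$ as in \eqref{defK}. We may assume that $\ln|z-\cdot|$ is $\sigma$-integrable, since otherwise the left side is $-\infty$. For small $r$ put
\[
M_r:=\int_{|x-z|\leq r}v\,dx\geq r^\beta,\qquad h_r(y):=\frac1{M_r}\int_{|x-z|\leq r}\ln|x-y|\,v(x)\,dx.
\]
Since $v$ is bounded, $h_r$ is continuous. By Jensen's inequality,
\[
\int h_r\,d\sigma_k=\frac1{2kM_r}\int_{|x-z|\leq r}\ln(|p_k|^2)\,v\,dx\leq\frac1{2k}\ln\frac{\|p_k\|_v^2}{M_r}.
\]
Letting $k\to\infty$, we find $\int h_r\,d\sigma\leq\ln\theta$. As $r\to0$, we have $h_r(y)\to\ln|z-y|$ for $y\neq z$, hence $\sigma$-almost everywhere. So \eqref{pot} follows from Fatou's lemma once we have the integrable minorant
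\[
h_r(y)\geq\beta\ln|z-y|-C,\qquad y\in\Delta,
\]
with $C$ independent of $r$. If $|z-y|\geq2r$, then $h_r(y)\geq\ln|z-y|-\ln2$, which is enough because $\beta\geq1$ and $|z-y|\leq2R$. If $|z-y|<2r$, Jensen's inequality and the boundedness of $v$ give
\[
-h_r(y)\leq\ln\Big(\frac1{M_r}\int\frac{v(x)\,dx}{|x-y|}\Big)\leq C-\beta\ln r\leq C-\beta\ln\frac{|z-y|}2.
\]
This completes the proof. \qed

\end{document}
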